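\documentclass{amsart}
\usepackage{amssymb,mathrsfs,manfnt,enumitem,hyperref}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.2cm]{geometry}
\setenumerate[0]{label=(\alph*)}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@subsubsection\makeatother
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\fp}{\mathbf F_p}
\newcommand{\KK}{\mathbf K}
\newcommand{\II}{\mathbf I}
\newcommand{\Xv}{\mathbf X^\vee}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\hsf}{\mathsf h}
\newcommand{\tsf}{\mathsf t}
\newcommand{\csf}{\mathsf c}
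\newcommand{\GZip}{G_0\text{-}\mathtt{Zip}^{\mu}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spe}{sp}

\title{Strata-effectivity of Hodge-Chern classes at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a connected, reductive group over $\QQ_p$ or $\fp(\!(t)\!)$, a cocharacter (minuscule in the first case) and a parahoric model, we expand tautological classes in the basis of Ekedahl-Kottwitz-Oort-Rapoport strata. We prove that all Chern classes of Griffiths-Hodge bundles, and all their products, are \textit{strata-effective}. There is no condition on $p$, on the ramification of the group or on the parahoric. The case of constant groups gives the conjecture of Cooper-Goldring on $G$-Zips, and the other cases extend it to bad reduction. At Iwahori level the coefficients are those of a cycle on the local model, rescaled by orders of finite tori. At other levels we give an explicit formula for the usual local models. In particular, the Cooper-Goldring formula for Hilbert modular varieties is extended to ramified primes and to Iwahori level.
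\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Cooper and Goldring \cite{CG} predicted a positivity property of Hodge-Chern classes at primes of good reduction. This paper proves it at every parahoric level and computes the coefficients involved. The guiding idea is that they can be read off from the degeneration of the compact dual to the Iwahori local model.

Let $k$ be an algebraic closure of $\fp$. All Chow groups have rational coefficients. As in \cite[\S1.3]{CG}, a class on a stratified stack is \underline{strata-effective} if it lies in the cone spanned by the classes of the strata closures.

\subsection{Earlier work}
\subsubsection{The Siegel case, d'apr\`es Ekedahl-van der Geer \cite{EvdG}}
On $\mathcal A_{g,k}$, each Chern class of the Hodge bundle is a positive multiple of the class of a closed $p$-rank stratum.

\subsubsection{Zips, d'apr\`es Cooper-Goldring \cite{CG}}
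Let $G_0$ be a connected, reductive $\fp$-group with a cocharacter $\mu$. The strata of $\GZip$ give a basis of its Chow ring \cite{Bro}, and Wedhorn-Ziegler \cite{WZ} express this basis in terms of Chern classes. In the opposite direction, it is conjectured in \cite[\S1.4]{CG} that the Griffiths-Hodge bundle of every representation has strata-effective Chern classes. The main theorem there treats Hilbert modular varieties at unramified primes, with explicit coefficients. Two further cases are also proved: powers of the first Chern class, under a bound on $p$, and the smallest representations for certain maximal Levi subgroups.

\subsubsection{Bad reduction, d'apr\`es He-Rapoport \cite{HR}}
At parahoric level, the Ekedahl-Oort strata are replaced by the Ekedahl-Kottwitz-Oort-Rapoport (EKOR) strata. The zip stack is replaced by a stack of truncated shtukas or displays \cite{XZ,SYZ,Ho}, which is singular and reducible in general. We know of no earlier result on strata-effectivity in this setting.

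\subsection{Strata-effectivity at parahoric level}
Let $F$ be $\QQ_p$ or $\fp(\!(t)\!)$. A \underline{parahoric datum} $(G,\mu,\Kcal)$ consists of a connected, reductive $F$-group, a geometric conjugacy class of cocharacters and a parahoric $O_F$-model of $G$. If $F=\QQ_p$, we require $\mu$ to be minuscule, as it is for a Shimura variety.

The datum has a local model $M$ (\S\ref{local}). Its generic fiber $\Xv$, of dimension $d$, is the \underline{compact dual}. The datum also has a $k$-stack $\Xcal$ of truncated shtukas, whose finitely many points are the EKOR strata $\Xcal_x$ (\S\ref{stack}). Every equivariant class $\alpha\in\CH^G_{d-c}(\Xv)$ specializes to a \underline{tautological class} $\alpha_\Xcal\in\CH(\Xcal)$. The Hodge-Chern classes are those with $\alpha=\csf_c(\Grif(r))\cap[\Xv]$ for a representation $r$ (\S\ref{grif}). Call $\alpha$ \underline{Schubert-positive} if $(-1)^c\alpha$ is effective in the ordinary Chow group of $\Xv$.

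\begin{theorem}\label{main}
For every parahoric datum and every Schubert-positive $\alpha$, the class $\alpha_\Xcal$ is strata-effective. This applies to all Hodge-Chern classes, and more generally to all products of Schur polynomials of Griffiths-Hodge bundles.
\end{theorem}

Taking $\Kcal=G_0\otimes\fp[[t]]$ gives the conjecture of Cooper-Goldring:

\begin{corollary}\label{zip}
For all $(G_0,\mu)$ and all $p$, every product of Chern classes of Griffiths-Hodge bundles on $\GZip$ is strata-effective.
\end{corollary}

The period maps in the next statement are supplied by a theorem of Hoff, recalled in~\ref{hoff}.

\begin{corollary}\label{shimura}
Let $\mathscr S$ be an integral model of a Hodge-type Shimura variety at parahoric level which has a smooth period map. Let $\Omega$ be its Hodge bundle.
\begin{enumerate}
\item Every class $\csf_{i_1}(\Omega)\cdots\csf_{i_s}(\Omega)\cap[\mathscr S_k]$ is strata-effective for the EKOR stratification.
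\item If the Shimura variety is compact, every tautological class which is effective over $\mathbf C$ specializes to a strata-effective class.
\end{enumerate}
\end{corollary}

In (b), effectivity in characteristic $p$ would not be the right hypothesis: compare \cite[\S6.2]{CG}.

\subsection{The coefficients}
Let $\Ical\to\Kcal$ be an Iwahori model. Its local model $M'$ also has generic fiber $\Xv$. The special fiber $M'_k$ is a union of cells $M'_w$, indexed by the admissible subset $\Adm$ of the Iwahori-Weyl group $W$. Write $\spe'$ for specialization in $M'$, and define rational numbers $m_w(\alpha)$ by
\begin{equation}\label{mw}
(-1)^c\spe'(\alpha)=\sum_{w\in\Adm,\ l(w)=d-c}m_w(\alpha)[\ov{M'_w}]\quad\text{in }\CH(M'_k).
\end{equation}
Set $m_w(\alpha)=0$ for all other $w$. Let $T$ be the reductive quotient of $\Ical_{\fp}$, a torus with Frobenius $\varphi$. The order of the finite torus obtained by twisting $T$ by $w$ is
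$$\tsf_w:=|\det(w\varphi^*-1\mid \mathsf X^*(T))|.$$

\begin{theorem}\label{iwahori}
Assume that $\Kcal=\Ical$.
\begin{enumerate}
\item For every $\alpha$, one has
$\displaystyle\alpha_\Xcal=\sum_w\frac{\tsf_w}{\tsf_1}\,m_w(\alpha)\,[\ov\Xcal_w].$
\item If $G$ splits over an unramified extension, then $\alpha_\Xcal$ is strata-effective if and only if $\alpha$ is Schubert-positive.
\end{enumerate}
\end{theorem}

Thus the hypothesis of~\ref{main} cannot be weakened in general.

\subsubsection{Shifts}\label{shifts}
Let $K$ be the set of simple reflections belonging to $\Kcal$, and let $\sigma$ be the Frobenius of $W$. The strata of $\Xcal$ are indexed by elements $x$ which are minimal in $xW_K$. A \underline{shift} is a move
$$v\sigma^{-1}(s)\longmapsto sv,\qquad s\in K,\quad l(v\sigma^{-1}(s))=l(sv)=l(v)+1.$$
Let $C(x)$ be the set of $w$ from which $x$ is reached by a sequence of shifts, possibly empty. We will see that the number $\epsilon(w)$ of shifts depends only on $w$. Put
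$$\gamma_x:=\sum_{u\in W_K,\ ux=x\sigma^{-1}(u)}p^{l(u)}.$$

\begin{theorem}\label{explicit}
Assume that $\Xcal$ is standard \textup{(\ref{standard})}. Then the coefficient of $[\ov\Xcal_x]$ in $\alpha_\Xcal$ is
$$\frac{\gamma_x\tsf_x}{\gamma_1\tsf_1}\sum_{w\in C(x)}p^{\epsilon(w)}m_w(\alpha).$$
In particular, for Schubert-positive $\alpha$ it vanishes exactly when $m_w(\alpha)=0$ for all $w\in C(x)$.
\end{theorem}

The word `standard' fixes certain inseparable degrees. It covers all data in equal characteristic, and Hoff's stacks over the local models of Pappas-Zhu and Levin.

\subsubsection{Hilbert modular varieties}
Let $L/\QQ_p$ have ramification index $e$ and residue degree $f$. Suppose that $G^{\rm ad}=\mathrm{Res}_{L/\QQ_p}\mathsf{PGL}(2)$ and that $\mu$ is non-central on every geometric factor. The set $\Sigma$ of embeddings of $L$ is a union of $f$ inertia orbits $\Sigma_i$, and $\Xv=(\mathbf P^1)^\Sigma$. Correspondingly, $w\in W$ has components $w_i$ in $f$ extended affine Weyl groups of type $\mathsf A_1$. For $I\subset\Sigma$, let $L_I$ be the tautological class of $\prod_{j\in I}\csf_1(\mathcal O_j(-1))$, and put
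$$\Adm(I):=\{w\in\Adm\mid l(w_i)=e-|I\cap\Sigma_i|\text{ for all }i\}.$$

\begin{corollary}\label{hilbert}\
\begin{enumerate}
\item At Iwahori level, $\displaystyle L_I=\frac{p^f-(-1)^{|I|}}{p^f-1}\sum_{w\in\Adm(I)}[\ov\Xcal_w]$.
\item At maximal level, for standard $\Xcal$, the coefficient of $[\ov\Xcal_x]$ in $L_I$ is
$$\frac1{p^f+(-1)^{|I|}}\sum_{w\in C(x)\cap\Adm(I)}p^{\epsilon(w)}.$$
The only exception is $I=\Sigma$ with $e$ even, where $L_I$ is the class of the closed stratum.
\end{enumerate}
\end{corollary}

The case $e=1$ of (b) is the one computed in \cite[\S4]{CG}.

\subsection{Method and scope}
\subsubsection{Sources of the ideas}
Passing to a flag space and pushing forward is the strategy of \cite{EvdG,GK,WZ}, and the reduction of Chow groups to a torus follows \cite{Bro}. Coefficients are extracted with a dual basis, as in \cite[\S4]{CG}; ours is that of Kostant-Kumar \cite{KK}. On classes specialized from $\Xv$, the left and right torus actions agree. This is the mechanism behind Gaitsgory's central sheaves \cite{Ga} and Peterson's $j$-homomorphism \cite{La}; see \cite{HL} for its link with projected Richardson varieties. Shifts go back to \cite{DL} and are used for $W_K$-conjugation in \cite{He}. The main new step is~\ref{key}: on specialized classes, the Frobenius relations only rescale each Schubert coefficient.

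\subsubsection{\texorpdfstring{\textdbend}{} What is not claimed}
Non-minuscule $\mu$ over $\QQ_p$ are excluded, since the local model is then not a scheme. Our identities pull back along every smooth map to $\Xcal$. We do not construct such maps for toroidal compactifications at parahoric level.

\section{Notation \texorpdfstring{\&}{and} Background}
\subsection{Chow groups}
\subsubsection{Standard facts}\label{facts}
Chow groups of quotient stacks are equivariant Chow groups \cite{EG}. The group $\CH_i^\Gamma(Z)$ contains the classes of invariant $i$-cycles. For a split torus $T$, put $R=\mathrm{Sym}(\mathsf X^*(T)_\QQ)$, with augmentation ideal $R_+$. We use the following facts; see \cite{EG,EG2,Br}, \cite[\S20.3]{Fu} and, for (f), \cite{Hi}.
\begin{enumerate}
\item If $U$ is split unipotent, then $\CH^{\Gamma\ltimes U}(Z)=\CH^\Gamma(Z)$.
\item The Chow group of a $T$-torsor is that of its base, modulo the images of the first Chern classes of the associated line bundles. In particular $\CH(Z)=\CH^T(Z)/R_+\CH^T(Z)$.
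\item If $Z^T$ consists of finitely many rational points, their classes form a basis of $\CH^T(Z)\otimes\mathrm{Frac}(R)$. If an invariant subvariety $V$ is smooth at a fixed point $w$, the coefficient of $[w]$ in $[V]$ is the inverse of the product of the tangent weights.
\item Let $\pi$ be the flag bundle of a torsor under a connected, reductive group. The Chow group of the source is a sum of copies of that of the base, indexed by the Weyl group. If $\delta$ is a polynomial in Chern classes whose degree is the fiber dimension, then $\pi_*(\delta\cap\pi^*a)=\deg(\delta|_{\rm fiber})\,a$.
\item Over a discrete valuation ring, specialization preserves effectivity. It commutes with flat pullback, proper pushforward and Chern classes, also equivariantly.
\item If a connected, solvable $k$-group acts on a projective $k$-scheme, every effective cycle is rationally equivalent to an invariant effective cycle.
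\end{enumerate}

\subsubsection{Cellular schemes}\label{cell}
Call a projective $T$-scheme $Z$ \underline{cellular} if it is filtered by closed invariant subsets whose differences are affine spaces $Z_w$, each with a single fixed point $w$, which is rational. Then $\CH^T(Z)$ is $R$-free on the $[\ov Z_w]$. Indeed, these classes generate by~\ref{facts}(b) and the graded Nakayama lemma, and their number is the rank by~\ref{facts}(c). So identities between $R$-linear maps of such modules may be checked on fixed points.

The product $Z\times Z$ is also cellular. Hence the diagonal gives $\Delta_*:\CH^T(Z)\to\CH^T(Z)\otimes_R\CH^T(Z)$. Every $R$-linear form $\xi$ on $\CH^T(Z)$ therefore defines an endomorphism $\xi^\natural:=(\xi\otimes1)\Delta_*$ of $\CH^T(Z)$, and
\begin{equation}\label{natural}
\xi^\natural[w]=\xi([w])\,[w].
\end{equation}

\subsection{Parahoric groups}
Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Let $\breve I\subset\breve K$ be the groups of $O_{\breve F}$-points of $\Ical$ and $\Kcal$. Choose a maximal $\breve F$-split torus $S$, defined over $F$, whose apartment contains the alcove of $\Ical$. It gives the Iwahori-Weyl group $W$, with length $l$ and Bruhat order $\leq$. Let $W^K$ be the set of minimal representatives of $W/W_K$.

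Let $H$ be the reductive quotient of $\Kcal_{\fp}$, with Frobenius $\varphi$. The groups $\Ical$ and $S$ give an $\fp$-Borel pair $T\subset B\subset H$. We regard these as $k$-groups and identify $\mathsf X^*(T)=\mathsf X^*(S)$. The group $W$ acts on $T$, and translations act trivially. Put $\breve K_1=\ker(\breve K\to H(k))$.

For $m$ large, let $\KK$ be the smooth $k$-group of $m$-truncated positive loops of $\Kcal$. Write $h\mapsto\bar h$ for $\KK\to H$, and let $\II$ be the preimage of $B$. It is connected and solvable, and $S$ lifts $T$ to a maximal torus of $\II$.

The admissible set $\Adm$ is closed downward for $\leq$. Its maximal elements are translations of length $d$, and it contains one element $\tau$ of length zero. Put $\Adm^K=W_K\Adm W_K$.

\subsection{Local models}\label{local}
Let $E/\breve F$ be a large finite extension which splits $G$, with ring of integers $O$. We use the following properties of the local model over $O$. For $F=\QQ_p$, see \cite[Ths.~1.2, 1.5]{AGLR}. For $F=\fp(\!(t)\!)$, see \cite{Ri} and \cite[Th.~6.12]{HaR}.
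\begin{enumerate}
\item The scheme $M$ is flat and projective over $O$. Its generic fiber $\Xv$ is the Schubert variety of $\mu$ in the affine Grassmannian of $G_E$. For minuscule $\mu$ this is a flag variety.
\item A smooth affine $O$-group containing $T_O$ acts on $M$. Its generic fiber is the semidirect product of $G_E$ with a split unipotent group, and its special fiber is a quotient of $\KK$.
\item The perfection of $M_k$ is, equivariantly, the closed subscheme of the perfect affine flag variety of $\Kcal$ with points $\breve K\Adm\breve K/\breve K$.
\end{enumerate}
The same holds for $M'$, with $\Ical$ in place of $\Kcal$. Write $\spe$ and $\spe'$ for the two specialization maps.

Since $G_{\breve F}$ is quasi-split, $Z_G(S)$ is a maximal torus. So $\Xv$ is $T$-cellular, and its fixed points are given by cocharacters $\lambda$ of $Z_G(S)$. Let $\varpi^\lambda\in W$ be the translation attached to $\lambda$. Functoriality of the Beilinson-Drinfeld Grassmannian for $Z_G(S)\subset G$ gives
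\begin{equation}\label{translation}
\spe'[\lambda]=[\varpi^\lambda\breve I],\qquad \spe[\lambda]=[\varpi^\lambda\breve K].
\end{equation}

\subsection{The stack of truncated shtukas}\label{stack}
\subsubsection{Definition}
The perfection of $M_k$ carries a natural $H$-torsor with points $\breve K\Adm\breve K/\breve K_1$. It is $\KK$-equivariant for $m$ large. A torsor on a perfection descends after a Frobenius twist. So, for some $n\geq1$, its pushout along $\varphi^n$ is the perfection of a $\KK$-equivariant $H$-torsor $Q\to M_k$. In equal characteristic one can take $n=1$. Fix any such $(m,n,Q)$ and set
$$\Xcal:=[\KK\backslash Q],\qquad\text{where }h\cdot y=h\,y\,\varphi^{n-1}(\bar h)^{-1}.$$
On $k$-points the action is $g\mapsto hg\sigma^{-1}(h)^{-1}$. Thus $\Xcal$ is a finite type model of the stack of restricted local shtukas \cite{XZ,SYZ}, normalized as in \cite{Ho}. It is smooth over $\Mcal:=[\KK\backslash M_k]$.

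The tautological class $\alpha_\Xcal$ is the pullback of $\spe(\alpha)\in\CH(\Mcal)$. If $\alpha$ is a Chern class of a bundle which extends equivariantly to $M$, then $\alpha_\Xcal$ is the Chern class of the extension, capped with $[\Xcal]$.

\subsubsection{Stratification, d'apr\`es Lusztig, He and He-Rapoport}\label{ekor}
The $\KK$-orbits in $Q$ are indexed by $x\in\Adm^K\cap W^K$, and the orbit of index $x$ contains $\breve Ix\breve I/\breve K_1$. This is \cite[Th.~6.1]{HR} after $g\mapsto g^{-1}$. In either characteristic it amounts to the classification of orbits for the Frobenius zip data \cite{PWZ} attached to the $\breve K$-double cosets. These orbits define the strata $\Xcal_x$.

\subsection{Griffiths-Hodge bundles}\label{grif}
Let $r:G_E\to\mathsf{GL}(V)$ be a representation, and put $\Lambda_0=V[[z]]$. A point $g\in\Xv$ gives a lattice $\Lambda=r(g)\Lambda_0$. For $a$ large, define
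$$\Grif(r):=\Lambda/z^a\Lambda_0\ \subset\ z^{-a}\Lambda_0/z^a\Lambda_0.$$
Over the open orbit, the $z$-adic filtration of $\Grif(r)$ has graded pieces $(\Lambda\cap z^i\Lambda_0)/(\Lambda\cap z^{i+1}\Lambda_0)$. At the point $\mu(z)$ this is the sum of the $\mu$-weight spaces of weight $\leq i$, which is the step $\mathrm{Fil}^{-i}$ of the Hodge filtration. So we recover the bundle $\bigoplus\mathrm{Fil}^i$ of \cite{CG}. Changing $a$ adds copies of $V$. This does not affect tautological classes, by~\eqref{general} below.

\begin{lemma}\label{positive}
Products of Schur polynomials of the bundles $\Grif(r)$, capped with $[\Xv]$, are Schubert-positive. If $\alpha$ is Schubert-positive, then $m_w(\alpha)\geq0$ for all $w$.
\end{lemma}
\subsubsection{Proof}
The dual of $\Grif(r)$ is globally generated. Its Schur polynomials are therefore pullbacks of Schubert classes of a Grassmannian. They preserve effectivity, by moving the Schubert varieties into general position. Dualizing multiplies a class of degree $c$ by $(-1)^c$. The second claim follows from~\ref{facts}(e),(f). \qed

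\section{Hodge-Chern classes I: The flag space \texorpdfstring{\&}{and} Iwahori level}
\subsection{The Chow group of the flag space}
\subsubsection{The basic diagram}
Put $N=Q/B$. The projection $\rho:N\to M_k$ is an $H/B$-bundle. There is a commutative square of smooth representable maps, in which $\pi$ is also an $H/B$-bundle:
$$\xymatrix{\Ycal:=[\II\backslash Q]\ar[r]^-{\hsf}\ar[d]_\pi&\Zcal:=[\II\backslash N]\ar[d]\\ \Xcal\ar[r]&\Mcal.}$$
The $\II$-orbits in $N$ are the $N_w$ with points $\breve Iw\breve I/\breve I$, for $w\in\Adm^K$. Each has dimension $l(w)$ and a single $T$-fixed point $w$. It is homogeneous under a connected unipotent group, hence is an affine space \cite{Ro}. So $N$ is cellular, and so are $M_k$ and $M'_k$. Put $\Ycal_w=\hsf^{-1}[\II\backslash N_w]$ and
$$A:=\CH(\Zcal)=\CH^T(N)=\CH^{T\times T}(Q).$$
We grade $A$ by the dimension of cycles in $N$.

\subsubsection{The Frobenius relations}\label{relations}
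Embed $T$ in $T\times T$ by $(1,\varphi^{n-1})$. The quotient is identified with $T$ by $(a,b)\mapsto b\,\varphi^{n-1}(a)^{-1}$. Hence $[T\backslash Q]\to[(T\times T)\backslash Q]$ is a $T$-torsor. Let $D(\chi)$ be the first Chern class of its line bundle of weight $\chi$. By~\ref{facts}(a),(b), the map $\hsf^*$ identifies
$$\CH(\Ycal)=A\Big/\sum_\chi D(\chi)A.$$
The stabilizer of $\dot w\in Q$ in $T\times T$ is $\{(a,\varphi^n(w^{-1}aw))\}$. Therefore
$$D(\chi)[w]=D_w(\chi)[w],\qquad D_w:=(w\varphi^*-1)(\varphi^*)^{n-1}\in\mathrm{End}(\mathsf X^*(T)_\QQ).$$
Write $\varphi^*=p\phi$. The map $w\phi$ has finite order, so $\det(p-(w\phi)^{-1})>0$. Thus $\det(w\varphi^*-1)=\det(w\phi)\tsf_w$, and $D_w$ is invertible. Moreover $\Adm^K$ lies in one coset of the affine Weyl group and contains a translation of length $d$. It follows that
\begin{equation}\label{det}
\det D_w/\det D_1=(-1)^{d-l(w)}\,\tsf_w/\tsf_1\qquad(w\in\Adm^K).
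\end{equation}

\begin{lemma}\label{points}\
\begin{enumerate}
\item The classes $[\ov\Ycal_w]=\hsf^*[\ov N_w]$ form a basis of $\CH(\Ycal)$.
\item The class $\det(D_w)\,\hsf^*[w]$ is nonzero and independent of $w\in\Adm^K$.
\end{enumerate}
\end{lemma}
\subsubsection{Proof}
(a) Filter $A$ by the submodules spanned by the $[\ov N_w]$, using a total order which refines $\leq$. Each graded piece is a copy of $R$, on which $D(\chi)$ acts by $D_w(\chi)$. As $\chi$ runs over a basis, the $D_w(\chi)$ form a regular sequence generating $R_+$. So the Koszul homology of each piece is $\QQ$, in degree zero. The claim follows by induction along the filtration.

(b) Let $s$ be a simple affine reflection with $v:=ws<w$. The set $\dot v(\breve I\cup\breve Is\breve I)/\breve I$ is a complete $T$-stable rational curve $C\subset N$, with fixed points $v$ and $w$. Let $\beta$ be the tangent weight of its normalization at $v$, and let $\ell(\chi)$ be the degree of $D(\chi)$ on $C$. Then
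$$\beta[C]=[v]-[w],\qquad D_v(\chi)=D_w(\chi)+\ell(\chi)\beta.$$
Hence $D(\chi)[C]=D_w(\chi)[C]+\ell(\chi)[v]$. Take $\chi_0=D_w^{-1}\beta$ and apply $\hsf^*$. This gives
$$\hsf^*[w]=(1+\ell(\chi_0))\,\hsf^*[v].$$
On the other hand, $D_w^{-1}D_v$ is the map $\chi\mapsto\chi+\ell(\chi)\chi_0$, whose determinant is $1+\ell(\chi_0)$. So the class in question is the same for $v$ and $w$. By induction on the length it equals $\det(D_\tau)[\Ycal_\tau]$, which is nonzero by (a). \qed

\subsection{Specialized classes}
\subsubsection{The map $j$}\label{j}
The perfection of $M'_k$ is closed in that of $N$. The reduced graph of this inclusion is a closed $T$-stable subscheme of $M'_k\times N$. Its first projection is a finite universal homeomorphism, so it induces an isomorphism of rational Chow groups. Pushing forward along the second projection then gives an $R$-linear map $j:\CH^T(M'_k)\to A$. It sends $[w]$ to $[w]$, and $[\ov{M'_w}]$ to a positive multiple of $[\ov N_w]$.

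Put $\iota=j\circ\spe'$. By~\eqref{translation}, $\iota[\lambda]=[\varpi^\lambda]$.

\begin{proposition}\label{key}
For every $\alpha\in\CH^T_{d-c}(\Xv)$,
$$\hsf^*\iota(\alpha)=\sum_w\frac{\tsf_w}{\tsf_1}\,m_w(\alpha)\,\hsf^*j[\ov{M'_w}].$$
\end{proposition}
\subsubsection{Proof}
Put $\eta=\iota(\alpha)$ and write $\hsf^*\eta=\sum_{l(v)=d-c}b_v[\ov\Ycal_v]$. Fix $w\in\Adm^K$ of length $d-c$. Let $\xi:A\to R$ be the coordinate of $[\ov N_w]$ in the basis of cells. Then $\xi(\eta)\in\QQ$ for degree reasons. By~\eqref{mw} and~\ref{j}, we must prove that $b_w=(-1)^c\xi(\eta)\tsf_w/\tsf_1$. We compute $\hsf^*\xi^\natural\eta$ in two ways.

\emph{On the special fiber.} By~\eqref{natural}, $\xi^\natural$ commutes with the $D(\chi)$, so it descends to $\CH(\Ycal)$. One has $\xi([u])=0$ unless $u\geq w$, and $[\ov N_v]$ involves only fixed points $u\leq v$. Hence $\xi^\natural[\ov N_v]=0$ if $l(v)=l(w)$ and $v\neq w$. For the same reason $\xi^\natural[\ov N_w]=\xi([\ov N_w])[w]=[w]$. Thus
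\begin{equation}\label{first}
\hsf^*\xi^\natural\eta=b_w\,\hsf^*[w].
\end{equation}

\emph{On the generic fiber.} Apply~\ref{cell} to the form $\xi\circ\iota$ on $\CH^T(\Xv)$, and put $\alpha'=(\xi\circ\iota)^\natural\alpha\in\CH^T_0(\Xv)$. Then
$$\iota(\alpha')=\xi^\natural\eta,\qquad\int_{\Xv}\alpha'=\xi(\eta).$$
Indeed, both identities are $R$-linear in $\alpha$, and they hold on fixed points by~\eqref{natural}. Since $\CH_0(\Xv)=\QQ$, we get
$$\alpha'\equiv\xi(\eta)[\lambda]\pmod{R_+\CH^T(\Xv)}$$
for any fixed point $\lambda$.

Translations act trivially on $T$, so $D_{\varpi^\lambda}=D_1$ for all $\lambda$. Therefore $D(\chi)$ acts on the image of $\iota$ as the scalar $D_1(\chi)\in R$. These scalars generate $R_+$. Hence $\hsf^*\iota$ kills $R_+\CH^T(\Xv)$, and
\begin{equation}\label{second}
\hsf^*\xi^\natural\eta=\xi(\eta)\,\hsf^*[\varpi^\lambda].
\end{equation}
Comparing~\eqref{first} and~\eqref{second} by means of~\ref{points}(b) gives $b_w=\xi(\eta)\det D_w/\det D_1$. Now apply~\eqref{det}. \qed

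\subsubsection{Proof of~\ref{iwahori}}
If $\Kcal=\Ical$, then $H=T$, $N=M'_k$, $\Ycal=\Xcal$ and $j$ is the identity. So (a) is~\ref{key}. The `if' part of (b) follows from~\ref{positive}.

Conversely, suppose that $\alpha_\Xcal$ is strata-effective. By (a) and~\ref{points}(a), all $m_w(\alpha)$ are non-negative. Since $G_{\breve F}$ is split, $\breve I$ lies in a hyperspecial subgroup. Its local model $M^0$ is a Schubert scheme of a split reductive group over $O$, and specialization in $M^0$ matches the Schubert bases of the two fibers. Push~\eqref{mw} forward along the proper map $M'\to M^0$, which is the identity on $\Xv$. We find that $(-1)^c\alpha$ specializes to an effective class on $M^0_k$. By~\ref{facts}(f), its Schubert coefficients are non-negative. \qed

\section{Hodge-Chern classes II: Arbitrary parahoric level}
\subsection{Descent from the flag space}
Put $\Tr:=\pi_*\hsf^*:A\to\CH(\Xcal)$ and $\nu=\dim H/B$. Note that $\gamma_1=|(H/B)(\fp)|$.

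\begin{lemma}\label{basis}
Each $\Tr[\ov N_w]$ is a non-negative multiple of the class of a stratum closure. The classes $[\ov\Xcal_x]$ form a basis of $\CH(\Xcal)$.
\end{lemma}
\subsubsection{Proof}
The map $\pi$ is proper and $\ov\Ycal_w$ is irreducible. Since $\Xcal$ has finitely many points, $\pi(\ov\Ycal_w)$ is the closure of one stratum. This gives the first claim. By~\ref{facts}(d), $\pi_*$ is surjective, so the strata classes span. By~\ref{facts}(d) and~\ref{points}(a), $\dim\CH(\Xcal)=|\Adm^K|/|W_K|$. This is the number of strata. \qed

\begin{proposition}\label{trace}
For every $\alpha\in\CH^G(\Xv)$, one has $\Tr\iota(\alpha)=p^{(n-1)\nu}\gamma_1\,\alpha_\Xcal$.
\end{proposition}
\subsubsection{Proof}
Choose $\delta_0\in R\otimes R$ of degree $\nu$ which represents the diagonal in $\CH^H(H/B\times H/B)$. Equivalently, it represents the base point in $\CH^T(H/B)$. Let $\delta=((\varphi^*)^n\otimes1)\delta_0$ act on $A=\CH^{T\times T}(Q)$.

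The fiber of $\rho$ over $\varpi^\lambda\breve K$ is $H/B$, with base point $\varpi^\lambda$. The torus $T$ acts on it through $\varphi^n$, because $\varpi^\lambda$ centralizes $T$. So $\delta\cap\rho^*[\varpi^\lambda\breve K]=[\varpi^\lambda]$. By~\eqref{translation}, the identity
$$\iota(\alpha)=\delta\cap\rho^*\spe(\alpha)$$
holds on fixed points, hence on all of $\CH^T(\Xv)$.

If $\alpha$ is $G$-equivariant, the basic diagram now gives $\hsf^*\iota(\alpha)=\hsf^*\delta\cap\pi^*\alpha_\Xcal$. On a fiber of $\pi$, the class $\hsf^*\delta$ is the pullback of the diagonal along
$$(\varphi^n,\varphi^{n-1}):H/B\to H/B\times H/B.$$
The graph of $\varphi$ meets the diagonal transversally in $\gamma_1$ points, and $\varphi^{n-1}$ has degree $p^{(n-1)\nu}$. Conclude by~\ref{facts}(d). \qed

\subsubsection{Proof of~\ref{main}}
Combining~\ref{key} and~\ref{trace} gives
\begin{equation}\label{general}
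\alpha_\Xcal=\frac1{p^{(n-1)\nu}\gamma_1\tsf_1}\sum_w\tsf_w\,m_w(\alpha)\,\Tr j[\ov{M'_w}].
\end{equation}
Each $\Tr j[\ov{M'_w}]$ is strata-effective by~\ref{j} and~\ref{basis}. The theorem now follows from~\ref{positive}. \qed

\subsection{Explicit strata-effectivity}
\subsubsection{Standard stacks}\label{standard}
Let $\beta_s\in\mathsf X^*(T)$ be the gradient of the simple affine root of $s$. For a reduced expression $w=s_1\cdots s_l\tau$, put $\Pi_w=\prod_i s_1\cdots s_{i-1}\beta_{s_i}\in R$. Call $\Xcal$ \underline{standard} if $n=1$ and:
\begin{enumerate}
\item The orbit maps of $\II$ and $\KK$ on $M_k$ are separable.
\item The product of the tangent weights of $M'_w$ at $w$ is $\pm\Pi_w$. The same holds for the cell $M_x\subset M_k$ through $x\in\Adm^K\cap W^K$.
\end{enumerate}
Conditions (a) and (b) hold for Schubert cells in power series affine flag varieties, because these are products of affine root groups. So they hold in equal characteristic, and for the local models of \cite{PZ,Le} when $p\nmid|\pi_1(G^{\rm der})|$. For the rest of this section, assume that $\Xcal$ is standard.

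\subsubsection{Normalized classes}\label{theta}
Write $w\in\Adm^K$ as $w=xu$, with $x\in W^K$ and $u\in W_K$. Put $\theta_w=p^{l(u)}[\ov N_w]$. By~\ref{standard}(a), $N_w\to M_x$ is smooth. Its fiber over $x$ is the Schubert cell of $\sigma(u)$ in $H/B$, on which $a\in T$ acts through $\varphi(x^{-1}ax)$. So the tangent weights of $N_w$ at $w$ have product $\pm p^{l(u)}\Pi_w$.

Thus $\theta_w$ is the unique positive multiple of $[\ov N_w]$ in which $[w]$ has coefficient $\pm1/\Pi_w$. In particular $j[\ov{M'_w}]=\theta_w$ for $w\in\Adm$.

\begin{lemma}\label{shift}
Let $s\in K$, $s'=\sigma^{-1}(s)$ and $v\in\Adm^K$, with $vs'>v$. Then $\Tr\theta_{vs'}$ equals $p\Tr\theta_{sv}$ if $sv>v$, and it is zero if $sv<v$.
\end{lemma}
\subsubsection{Proof}
The stack $\Zcal$ classifies a point of $\Mcal$ with a Borel reduction of each of two $H$-torsors: the one induced by $\KK\to H$, and $Q$. Replacing the first (resp.\ second) reduction by the parabolic one of type $s$ makes $\Zcal$ a $\mathbf P^1$-bundle. Let $\partial^L$ (resp.\ $\partial^R$) be pushforward followed by pullback along this bundle.

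Over $\Xcal$ the two torsors are identified, since $n=1$. Let $\Ycal_2$ classify a point of $\Xcal$ with two Borel reductions which induce the same reduction of type $s$. It is the base change to $\Ycal$ of either $\mathbf P^1$-bundle. By flat base change, $\Tr\partial^L$ and $\Tr\partial^R$ both equal pullback along $\Ycal_2\to\Zcal$ followed by pushforward to $\Xcal$. Hence $\Tr\partial^L=\Tr\partial^R$.

The class $\partial^R\theta_v$ is a positive multiple of $[\ov N_{vs'}]$. The fiber through $v$ of the second bundle has weight $\pm p\,v\beta_{s'}$. So $[vs']$ has coefficient $\pm1/(p\,v\beta_{s'}\cdot\Pi_v)$ in $\partial^R\theta_v$. By~\ref{theta}, $\partial^R\theta_v=p^{-1}\theta_{vs'}$.

Let $\mathbf P_s\supset\II$ be the parabolic subgroup of $\KK$ of type $s$. Then $\partial^L[\ov N_v]$ is the pushforward of $[\mathbf P_s\times^{\II}\ov N_v]$. If $sv<v$, it vanishes for dimension reasons. If $sv>v$, it is a positive multiple of $[\ov N_{sv}]$, and the only fixed point over $sv$ is $(s,v)$. So $[sv]$ has coefficient $\pm1/(\beta_s\cdot s\Pi_v)$ in $\partial^L\theta_v$. By~\ref{theta}, $\partial^L\theta_v=\theta_{sv}$. \qed

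\smallskip
The next lemma has known analogues for zip stacks \cite{Ko,WZ} and for Shimura varieties \cite{SYZ}. We include a proof in our setting.

\begin{lemma}\label{etale}
For $x\in\Adm^K\cap W^K$, one has $\Tr\theta_x=\gamma_x[\ov\Xcal_x]$.
\end{lemma}
\subsubsection{Proof}
Let $Q_x\subset Q$ be the preimage of $N_x$. It is a $B$-torsor over $N_x\cong M_x$. By~\ref{ekor}, $\pi$ maps $\Ycal_x$ onto the single orbit $\Xcal_x$. Its fiber over $\dot x$ is
$$Z=\{h\II\in\KK/\II\mid h^{-1}\dot x\,\bar h\in Q_x\}.$$
It suffices to show that $Z$ consists of $\gamma_x$ reduced points.

\emph{The points.} Let $h\in\breve Iu\breve I$, with $u\in W_K$, represent a point of $Z$. Then $\dot x\sigma^{-1}(h)\in\breve Iu\breve Ix\breve I$. This element also lies in the double coset of $x\sigma^{-1}(u)$, which has length $l(x)+l(u)$. Hence $ux=x\sigma^{-1}(u)$, so $u$ is fixed by $\vartheta:=\mathrm{Ad}(\dot x)\circ\sigma^{-1}$.

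Since $x\in W^K$, the map $\vartheta$ preserves the sign of every affine root of $W_K$. It therefore permutes the inversions of $u$. These have the same span as the simple roots in the support of $u$, so $\vartheta$ permutes that support. Thus $u\in W_J$, where $J$ is the largest $\vartheta$-stable subset of $K$.

Let $H_J\subset H$ be the standard Levi subgroup of type $J$. The map $\vartheta^{-1}$ induces on $H_J$ the Frobenius of an $\fp$-structure which preserves $B_J=B\cap H_J$. A point $hB_J$ of $H_J/B_J$ lies in $Z$ if and only if $h^{-1}\vartheta(h)\in B_J$. So $Z(k)$ is the set of rational points of $H_J/B_J$. By the Bruhat decomposition there are $\gamma_x$ of them.

\emph{The tangent spaces.} Let $y=h^{-1}\dot x\bar h\in Q_x(k)$. A tangent vector of $Z$ at $h\II$ is given by $X\in\Lie\KK$, modulo $\Lie\II$, such that $Xy-y\bar X$ is tangent to $Q_x$. Let $\KK_y$ be the stabilizer of the image of $y$ in $M_k$. By~\ref{standard}(a) it is smooth, and after subtracting an element of $\Lie\II$ we may assume that $X\in\Lie\KK_y$. Define $\psi:\KK_y\to H$ by $gy=y\psi(g)$. The tangency condition becomes
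$$d\psi(X)-\bar X\in\Lie B.$$
We claim that $d\psi$ takes values in $\Lie B$. This gives $X\in\Lie\II$, as required.

Since $y\in\II\dot xB$, it is enough to prove the claim for $y=\dot x$. By Bruhat-Tits theory, the maps $g\mapsto\bar g$ and $g\mapsto\ov{\dot x^{-1}g\dot x}$ send $\breve K\cap\dot x\breve K\dot x^{-1}$ onto parabolic subgroups $P_1$ and $P_2$ of $H$. They induce an isomorphism between the reductive quotients of $P_1$ and $P_2$. Moreover $P_2\supset B$, because $x\in W^K$. Now $\psi(g)=\varphi(\ov{\dot x^{-1}g\dot x})$. So, modulo the unipotent radical of $\varphi(P_2)$, the map $\psi$ factors through Frobenius. Hence $d\psi$ takes values in $\Lie R_u\varphi(P_2)\subset\Lie B$. \qed

\subsubsection{Proof of~\ref{explicit}}
Suppose that $w\in\Adm^K$ reaches $x\in W^K$ after $\epsilon$ shifts. By~\ref{shift} and~\ref{etale},
$$\Tr\theta_w=p^\epsilon\gamma_x[\ov\Xcal_x].$$
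By~\ref{basis}, both $x$ and $\epsilon$ are therefore determined by $w$.

Suppose instead that $w$ reaches no element of $W^K$. Every element outside $W^K$ has a right descent in $K$, so~\ref{shift} can be applied repeatedly. Either it gives zero at some stage, or some element $w'$ recurs. In the second case $\Tr\theta_{w'}=p^i\Tr\theta_{w'}$ with $i>0$. In both cases $\Tr\theta_w=0$.

Finally, $\varphi^*s=\sigma^{-1}(s)\varphi^*$ on $\mathsf X^*(T)$. So a shift conjugates $w\varphi^*$ by $s$, and $\tsf_w=\tsf_x$ for $w\in C(x)$. Substitute these facts into~\eqref{general}. \qed

\section{Hodge-Chern classes III: Zips \texorpdfstring{\&}{and} Shimura varieties}
\subsection{The stack of zips}
\subsubsection{Proof of~\ref{zip}}
Take $F=\fp(\!(t)\!)$, $\Kcal=G_0\otimes\fp[[t]]$ and $n=1$. The local model is a constant family. For a $k$-representation $r$ of $G_0$, the bundle $\Grif(r)$ is defined on all of $M$. By~\ref{main}, products of Chern classes of these bundles are strata-effective on $\Xcal$. So they are strata-effective on the open substack $\Xcal^\circ$ over the orbit of $\mu(t)$.

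Let $P$ and $P^+$ be the parabolic subgroups of non-positive and non-negative $\mu$-weights, with common Levi subgroup $L_\mu$. Let $\KK_\mu$ be the stabilizer of $\mu(t)$. The map
$$h\longmapsto\bigl(\bar h,\ \varphi(\ov{\mu(t)^{-1}h\mu(t)})\bigr)$$
sends $\KK_\mu$ onto the zip group $E_\mu\subset P\times\varphi(P^+)$. After inversion on $G_0$, it gives a gerbe
$$\Xcal^\circ=[\KK_\mu\backslash G_0]\longrightarrow[E_\mu\backslash G_0]=\GZip.$$
Both groups are semidirect products of $L_\mu$ with a split unipotent group. By~\ref{facts}(a), pullback is an isomorphism on Chow groups. It matches the strata classes, since a gerbe is smooth and bijective. By~\S\ref{grif}, it also matches the Hodge-Chern classes. \qed

\subsection{Shimura varieties}
\subsubsection{Period maps, d'apr\`es Hoff \cite{Ho}}\label{hoff}
Let $\mathscr S$ be an integral model over $O$, with a smooth local model map $\mathscr S\to[\Kcal_O\backslash M]$. A \underline{smooth period map} is a smooth lift $\zeta:\mathscr S_k\to\Xcal$ of its special fiber.

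For $p>2$ and data of Hodge type, Hoff's stack of $(m,1\text{-rdt})$-truncated displays is a stack $\Xcal$ with $n=1$. He constructs a smooth period map for the models of Kisin-Pappas \cite{KP}. His theorem assumes a deformation-theoretic condition, implicit in \cite{KP}, which he verifies in a PEL situation.

\subsubsection{Proof of~\ref{shimura}}
By~\ref{facts}(e), the class defined by $\alpha$ on the generic fiber specializes to $\zeta^*\alpha_\Xcal$. Since $\zeta$ is smooth, $\zeta^*[\ov\Xcal_x]$ is the class of a closed EKOR stratum. So it suffices to check Schubert-positivity. For (a) this is~\ref{positive}.

For (b) we use the transfer of forms behind Hirzebruch proportionality \cite{Mu}. Represent a class $\beta$ on $\Xv(\mathbf C)$ by a form invariant under the compact form of the group. Its value at the base point defines an invariant form on the Hermitian domain, hence a closed form $\omega_\beta$ on the Shimura variety. The tautological class of $\alpha$, of codimension $c$, is represented by $(-1)^c\omega_\alpha$.

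Let $\beta$ be a Schubert class of codimension $d-c$. Its invariant form is an average of currents of integration, so $\omega_\beta$ is positive. If the tautological class of $\alpha$ is represented by an effective cycle $Z$, then
$$0\leq\int_Z\omega_\beta=(-1)^c\int\omega_\alpha\wedge\omega_\beta=\kappa\int_{\Xv}(-1)^c\alpha\beta$$
for a constant $\kappa>0$. So all Schubert coefficients of $(-1)^c\alpha$ are non-negative. \qed

\subsection{Hilbert modular varieties and an example in genus two}
\subsubsection{Proof of~\ref{hilbert}}\label{hilbproof}
We claim that $m_w=1$ for $w\in\Adm(I)$, and $m_w=0$ otherwise. Over $O$, the model $M'$ is a product indexed by the $\Sigma_i$, so for this claim we may assume $f=1$. Then $M'$ is the model defined by lattice chains \cite{PR}. Its special fiber lies in the affine flag variety of $\mathsf{GL}(2)$. It has one cell of dimension $0$, and two cells of each dimension $1,\dots,e$.

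We must specialize a subvariety $(\mathbf P^1)^b\subset(\mathbf P^1)^e$, where $b=e-|I|$. The case $b=0$ is clear. For $b\geq1$, use the two determinant line bundles of the lattice chain. Both extend $\mathcal O(1,\dots,1)$, so both have degree $b!$ on $(\mathbf P^1)^b$. On the special fiber they correspond to the two fundamental affine weights. By Chevalley's formula, each has degree $b!$ on one Schubert variety of dimension $b$ and degree $0$ on the other, and the two bundles select different varieties. So both coefficients are $1$, which proves the claim.

Now let $f$ be arbitrary and $w\in\Adm(I)$. On the span of the roots, $w\phi$ is a signed $f$-cycle whose signs have product $(-1)^{|I|}$. Hence
$$\tsf_w/\tsf_1=(p^f-(-1)^{|I|})/(p^f-1),$$
and (a) follows from~\ref{iwahori}. At maximal level $\gamma_1=p^f+1$. One has $\gamma_x=1$ unless all $x_i=1$, in which case $\gamma_x=\gamma_1$. Such an $x$ occurs exactly when $I=\Sigma$ and $e$ is even. So (b) follows from~\ref{explicit}. \qed

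\subsubsection{Example: A totally ramified prime}
Let $f=1$, at maximal level. There is one stratum $\Xcal_x$ of each codimension. For $I\neq\Sigma$, the second element of $\Adm(I)$ shifts to $x$ exactly when $|I|$ is even. So, for all $I$,
$$L_I=[\ov\Xcal_x]\quad\text{if $|I|$ is even},\qquad (p-1)L_I=[\ov\Xcal_x]\quad\text{if $|I|$ is odd}.$$

\subsubsection{Example: The Siegel threefold}
Let $G=\mathsf{GSp}(4)$. The class $\csf_2(\Omega)$ is that of a line in the quadric $\Xv$. Pairing with the three determinant bundles, as in~\ref{hilbproof}, gives $m_{s_i\tau}=1$ for $i=0,1,2$. The element $s_1\tau$ acts on the roots by $-1$, while $s_0\tau$ and $s_2\tau$ act as Coxeter elements. So at Iwahori level
$$(p-1)^2\,\csf_2(\Omega)\cap[\Xcal]=(p^2+1)\bigl([\ov\Xcal_{s_0\tau}]+[\ov\Xcal_{s_2\tau}]\bigr)+(p+1)^2[\ov\Xcal_{s_1\tau}].$$
At hyperspecial level $K=\{s_1,s_2\}$, the stratum of codimension two has index $x=s_2\tau$. Here $C(x)=\{s_2\tau,s_0\tau\}$, $\gamma_x=1$ and $\gamma_1=(p+1)^2(p^2+1)$. By~\ref{explicit}, the coefficient is $1/((p-1)(p^2-1))$. This agrees with the class of the $p$-rank zero locus in \cite{EvdG}.

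\end{document}
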